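\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\VV}{\mathbb V}
\newcommand{\VVl}{\VV_\lambda}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\Fb}{\overline{\FF}_2}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\bn}{\mathbf n}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Local systems on hyperelliptic moduli in characteristic two]{The Euler characteristic of local systems on the moduli of hyperelliptic curves in characteristic two}
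\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Euler characteristic of every symplectic local system on the moduli space of hyperelliptic curves of any genus $g\ge2$ in characteristic two, the one characteristic not covered by the formulas of Bini--van der Geer and Gorsky. The answer is a generating series, which also gives the contribution of each component of each $2$-rank stratum. For every $g\ge3$ it differs from the value in characteristic zero for all but finitely many local systems of even weight.
\end{abstract}

\maketitle

\section{Introduction}

Fix $g\ge2$ and write $\HH_g$ for the moduli stack of smooth hyperelliptic curves of genus $g$. The first $\ell$-adic cohomology groups of these curves form a symplectic local system $\VV$ of rank $2g$. A partition $\lambda$ with at most $g$ parts determines an irreducible representation $V_\lambda$ of $\Sp(2g)$, hence a local system $\VVl$ and, for each algebraically closed field $\Bbbk$, an integer
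$$
e_c(\HH_g\otimes\Bbbk,\VVl)=\sum_i(-1)^i\dim H^i_c(\HH_g\otimes\Bbbk,\VVl).
$$

Over $\CC$ this integer was found by Getzler \cite{Ge} for $g=2$ and by Bini and van der Geer \cite{BiG} for $g=3$, by stratifying according to the automorphism group. Gorsky's formula \cite{Go} for pointed hyperelliptic curves settles every genus. The same values hold in odd characteristic, because $\HH_g$ has a normal crossing compactification over $\mathbb Z[1/2]$ (cf.\ \cite[\S3]{BeG}). They fail in characteristic two: the point counts of Bergstr\"om \cite{Be}, which cover $|\lambda|\le7$, show a discrepancy starting in weight $6$ and genus $3$. To our knowledge no formula for general $\lambda$ was available there, even for $g=3$.

Here we calculate $e_c(\HH_g\otimes\Fb,\VVl)$ for all $g$ and $\lambda$, so that the Euler characteristic is now known in every genus and characteristic. Theorem \ref{main} writes it as a combination of traces on $V_\lambda$ of elements of finite order, with coefficients read off from a single generating series. In genus $3$ the formula of \cite{BiG} acquires exactly one new term:
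$$
e_c(\HH_3\otimes\Fb,\VVl)=e_c(\HH_3\otimes\CC,\VVl)+\dim V_\lambda^{\chi},
$$
where $V_\lambda^\chi$ is an eigenspace of the wreath product $Q_8\wr\mathfrak S_3\subset\Sp(6,\CC)$. For every $g$ the ratio of the two Euler characteristics has a limit as $\lambda\to\infty$ with $|\lambda|$ even. It is $25/32$ for $g=3$, and it differs from $1$ for all $g\ge3$; see Section \ref{rem}. Our results concern the integer $e_c$; we do not determine its motivic refinement.

Because of wild ramification, the automorphism groups no longer determine the answer. We proceed as follows. Poisson summation exchanges hyperelliptic curves with logarithmic differentials on $\PP^1$. This is a form of the MacWilliams identity, used for elliptic curves in \cite{SV}. Deligne's method of Brauer traces \cite{Il} restricts the shape of the sum over curves, while the degree of the canonical bundle of $\PP^1$ restricts the shape of the sum over differentials. The two restrictions leave only one possibility, which we write down with Faber polynomials. The idea of fixing unknown coefficients by information in low weight occurs in \cite[\S6]{BeG} and \cite[\S2]{Go}. A potential whose second derivatives are Grunsky coefficients, as in Section \ref{series}, is familiar from dispersionless integrable hierarchies \cite{Te}.

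In what follows $\varphi$ is Euler's function and $E=\{1,2,4,8,\dots\}$. The indices $d,m,n$ are odd and positive unless we say otherwise. For an automorphism $\sigma$ of a variety $Y$ over $\Fb$ we write $\Tr(\sigma,Y)$ for its alternating trace on $H^*_c(Y,\QQ_\ell)$.

\section{Hyperelliptic curves and logarithmic differentials}

Let $q$ be a power of $2$, let $K=\FF_q(x)$ and put $\wp(h)=h^2+h$. A class $f\in K/\wp K$ defines a double cover $C_f\colon y^2+y=f$ of $\PP^1$. It has a representative whose poles all have odd order. The geometric poles of this representative and their orders $\kappa=(n_1,\dots,n_k)$ depend only on the class, and we call the multiset $\kappa$ its \emph{type}. Apart from the two constant classes, $C_f$ is a geometrically connected curve with
$$
2g+2=\sum(n_i+1).
$$
For $g\ge2$ the curves of type $\kappa$ form a locally closed substack $\HH_\kappa\subset\HH_g\otimes\Fb$. These substacks are the irreducible components of the $2$-rank strata, the $2$-rank being $k-1$ \cite[Cor.~1.3]{PZ}.

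Let $R$ be the ring of power series over $\QQ$ in variables $t_e$ and $U_e-1$ of degree $e$ and $W_{n,e}$ of degree $e(n+1)$, for all $e\ge1$. For any $j\geq1$ let $\psi_j$ be the endomorphism of $R$ that multiplies the index $e$ by $j$. We put
$$
A_e=U_e+t_e,\qquad B_e=U_e-t_e,\qquad F_{0,e}=t_e,\qquad F_{n,e}=U_e-W_{n,e},
$$
and we drop the index $e$ when it equals $1$. For a closed point $v\in\PP^1$ of degree $e$, let $w_v(f)$ be $A_e$, $B_e$ or $W_{n,e}$ according as $v$ is split in $C_f$, inert, or a pole of order $n$. Define
$$
\cC(q)=\frac1{2(q^3-q)}\sum_{f\text{ non-constant}}\ \prod_vw_v(f)\ \in R .
$$
A hyperelliptic curve $C/\FF_q$ of genus $g\ge2$ is counted here with mass $1/\#\mathrm{Aut}_{\FF_q}(C)$.

Suppose that a function of $q=2^r$ equals a finite sum $\sum c_i\alpha_i^r$, with $\alpha_i\in\CC^*$, for all positive multiples $r$ of some integer. Then $\sum c_i$ depends only on the function, and we call it the \emph{value at $q=1$}. This value respects sums and products, and it extends to quotients whose denominator has non-zero value. We apply it to series coefficientwise. By the Lefschetz trace formula it turns a sum of Frobenius traces into an Euler characteristic. Let $\cC$ be the value of $\cC(q)$ at $q=1$; its existence is part of Proposition \ref{poisson}.

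A \emph{logarithmic differential} is one of the form $dh/h$. It is determined by its polar divisor, which can be any reduced divisor of even degree. Its zeros have even order. Put $I=\{0,1,3,5,\dots\}$. For $N\ge3$ and $\bn\in I^N$ with $\sum(n_i-1)=-2$, let $Y_\bn\subset\mathcal M_{0,N}$ be the locus where $\sum(n_i-1)x_i$ is the divisor of a logarithmic differential. For $\sigma\in\mathfrak S_N$ fixing $\bn$, let $F_{\bn,\sigma}$ be the product over the cycles of $\sigma$ in which a cycle of length $e$ and label $n$ contributes $F_{n,e}$ if $n\ne1$ and $F_{1,e}-1$ if $n=1$. Define
\begin{equation}\label{Xi}
\Xi=\sum_{N\ge3}\frac1{N!}\sum_{\bn,\sigma}\Tr(\sigma,Y_\bn)\,F_{\bn,\sigma}.
\end{equation}
Finally, let $B^*_e$ be $B_e$ for odd $e$ and $A_e$ for even $e$, and put
$$
L^{(d)}=\frac14\sum_{e\in E}\frac{\varphi(e)}e\left(A^2\log A_{de}+B^2\log B^*_{de}-2U^2\log U_{de}\right).
$$

\begin{proposition}\label{poisson}
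We have
$$
\cC+\sum_d\frac{\varphi(d)}dL^{(d)}=\Xi+\frac34t^2+\frac14t_2+U\sum_nW_n .
$$
\end{proposition}

\begin{proof}
Fix an odd integer $b$. For the moment put $A_e=B_e=1$ for $e>b$, and $W_{n,e}=0$ unless $n,e\le b$. Let $\Sigma$ be the set of closed points of degree at most $b$. Let $\Gamma_v\subset K_v/\wp K_v$ consist of the classes with pole order at most $b$, and let $\Gamma\subset K/\wp K$ consist of the classes whose poles lie in $\Sigma$ and have order at most $b$. Each of these groups contains two classes without poles, polar parts can be prescribed freely, and $\Sigma$ contains a rational point. So $\Gamma$ embeds in $\prod_{v\in\Sigma}\Gamma_v$ with index $2^{\#\Sigma-1}$.

This is also the number of logarithmic differentials $\omega$ with poles in $\Sigma$. Each of them defines a character $f\mapsto(-1)^{\Tr\Res_vf\omega}$ of $\Gamma_v$, the trace being taken to $\FF_2$ \cite[XIV, \S5]{Se}. The product of these characters is trivial on $\Gamma$ by the residue theorem. It is non-trivial if $\omega\neq0$, as one sees on the inert class at a pole. Thus we obtain all characters of the quotient, and Poisson summation gives
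$$
\frac12\sum_f\prod_vw_v(f)=\sum_\omega\prod_v\widehat w_v(\omega),\qquad
\widehat w_v(\omega)=\frac12\sum_{f\in\Gamma_v}(-1)^{\Tr\Res_vf\omega}w_v(f).
$$
Let $\deg v=e$. At a pole of $\omega$ the ramified classes cancel in pairs and $\widehat w_v=t_e$. Suppose instead that $\omega$ has order $n-1$ at $v$. The classes of pole order at most $m$ form a group of order $2q^{e(m+1)/2}$, on which the character is trivial precisely when $m<n$. Hence
$$
\widehat w_v(\omega)=U_e+(q^e-1)\sum_{m<n}q^{e(m-1)/2}W_{m,e}-q^{e(n-1)/2}W_{n,e}.
$$
This equals $F_{n,e}$ at $q=1$. For $\omega=0$ one takes $n=\infty$ and omits the last term. We now let $b$ tend to infinity.

For $\omega\ne0$, write each factor $F_{1,e}$ as $1+(F_{1,e}-1)$ and expand. We get a sum over the pairs consisting of $\omega$ and a Frobenius-stable set of $N$ geometric points containing its zeros and poles. After division by $\#\mathrm{PGL}_2(\FF_q)$, the terms with $N\ge3$ give \eqref{Xi} with $\sigma\Fr$ in place of $\sigma$ and the $\widehat w_v$ in place of the $F_{n,e}$. Their value at $q=1$ is $\Xi$. The terms with $N=2$, the term $\omega=0$ and the two constant classes contribute to $\cC(q)$ the quotient by $q^3-q$ of
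$$
\frac{q^2+q}2\,t^2+\frac{q^2-q}2\,t_2+\prod_v\widehat w_v(0)-\frac12\prod_vA_{\deg v}-\frac12\prod_vB^*_{\deg v}.
$$
The number of closed points of degree $e$ is a polynomial in $q$. At $q=1$ its value is $2$ for $e=1$ and $0$ otherwise, and its derivative is $\varphi(e)/e$. So the displayed expression vanishes at $q=1$, and l'H\^opital's rule gives the formula.
\end{proof}

\section{Traces of automorphisms}

We shall use the following results of Deligne and Lusztig \cite[3.2, 3.3]{DL}. Let $\sigma=su$ be an automorphism of finite order of a variety $Y$ over $\Fb$, where $s$ and $u$ commute, $s$ has odd order and $u$ has order in $E$. Then $\Tr(\sigma,Y)$ is an integer, and
\begin{equation}\label{DL}
\Tr(\sigma,Y)=\Tr(u,Y^s).
\end{equation}

We record a product $P=\prod\Phi_j^{a_j}$ of cyclotomic polynomials as the monomial $[P]=\prod X_j^{a_j}$. Let
$$
\cP=\QQ[X_1,X_2,X_3,\dots][[W_{n,e}]],
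$$
with ring endomorphisms $\psi_j$ given by $\psi_j[P(T)]=[P(T^j)]$ and $\psi_jW_{n,e}=W_{n,je}$. For example $\psi_2X_1=X_1X_2$ and $\psi_2X_2=X_4$. We give $X_j$ the \emph{weight} $\varphi(j)$ and $W_{n,e}$ the weight $-e(n+1)$. The series
$$
M=\prod_{e\in E}(A_eB_e/A_{2e})^{1/(2e)}\in R
$$
satisfies $M^2/(AB)=\psi_2(M/A)$. The polynomials $T^e-1$ are a basis of the multiplicative group generated by the $\Phi_j$. So there is a unique continuous homomorphism $\eps\colon\cP\to R$ that commutes with the $\psi_j$ and satisfies
$$
\eps(X_1)=M/A,\qquad\eps(X_2)=M/B,\qquad\eps(W_n)=W_n/M .
$$
Let $\cP_E\subset\cP$ be the subring involving only the $X_e$ and $W_{n,e}$ with $e\in E$. In $R$ we write $\equiv$ for equality after setting $t_e=U_e-1=W_{n,e}=0$ for all $e\notin E$. None of these variables occurs in $M$ or in $\eps(\cP_E)$.

\begin{lemma}\label{brauer}
Let a group $\langle\gamma\rangle$ of order in $E$ act on a family of smooth projective curves of genus $g$ over a quasi-projective $\Fb$-variety $Z$. There are rational numbers $a(P)$, indexed by the products $P$ of degree $2g$ of the $\Phi_e$ with $e\in E$, such that
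$$
\sum_i(-1)^i\Tr\bigl(\gamma,H^i_c(Z,\mathcal F)\bigr)=\sum_Pa(P)\,\chi_{\mathcal F}(P)
$$
for every tensor product $\mathcal F$ of exterior powers of $\VV$, with $\ell=3$. Here $\chi_{\mathcal F}(P)$ is the corresponding product of elementary symmetric functions of the roots of $P$.
\end{lemma}

\begin{proof}
Let $Z'\to Z$ be the torsor of level $3$ structures, with group $G=\Sp(2g,\FF_3)$. The action of $\gamma$ lifts to $Z'$ and commutes with $G$. The complex $R\Gamma_c(Z',\mathbb Z_3)$ is perfect over $\mathbb Z_3[G]$ by \cite[3.5]{DL}, hence over $\mathbb Z_3[\langle\gamma\rangle\times G]$. The left-hand side is the Brauer trace of $\gamma$ on the cohomology of $\mathcal F$ modulo $3$. As in \cite{Il}, it therefore equals
$$
\frac1{\#G}\sum_\delta\Tr(\gamma\delta,Z')\operatorname{Br}_{\mathcal F}(\delta),
$$
where $\delta\in G$ runs over the elements of order prime to $3$ and $\operatorname{Br}_{\mathcal F}$ is the Brauer character. Since $G$ acts freely, \eqref{DL} shows that only elements $\delta$ of order in $E$ contribute. The multiset of eigenvalues of such a $\delta$ is stable under cubing and under inversion. Now $3$ and $-1$ generate $(\mathbb Z/e)^*$ for all $e\in E$. So the lifted eigenvalues are the roots of a polynomial $P$ as in the statement.
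\end{proof}

\begin{proposition}\label{shape}
There is an element $\mu'\in\cP_E$ of weight $-2$ with
$$
\cC\equiv M^2\eps(\mu')+U\sum_n\Bigl(1-\frac1n\Bigr)W_n .
$$
\end{proposition}

\begin{proof}
Define $\theta\in R$ by $\log(M/A)=-\sum_{j\ge1}\psi_j\theta/j$, and for a matrix $\sigma$ put
$$
\mathcal E(\sigma)=\exp\Bigl(-\sum_{j\ge1}\Tr(\sigma^j)\,\psi_j\theta/j\Bigr).
$$
The coefficients of $\mathcal E$ are linear combinations of characters of tensor products of exterior powers. If the characteristic polynomial of $\sigma$ is a product $P$ of cyclotomic polynomials, then $\mathcal E(\sigma)=\eps[P]$, as one checks on $T^e-1$. Moreover $\log(M/B)=-\sum(-1)^j\psi_j\theta/j$, so the trace formula for $C_f$ gives
\begin{equation}\label{euler}
\prod_vw_v(f)=\prod_v\psi_{\deg v}M\cdot\prod_{\text{poles }v}\eps(W_{n_v,\deg v})\cdot\mathcal E\bigl(\Fr\mid H^1(C_f)\bigr).
\end{equation}
The first factor is independent of $f$ and has the value $M^2$ at $q=1$.

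Fix a type $\kappa$. Each class of this type has $q^c/2$ representatives with poles of odd order, where $c=1+\sum(n_i-1)/2$. We rigidify these rational functions by a variety $Z$ with an action of a finite group $\Gamma$.
\begin{itemize}
\item[i)] If $k\ge3$, then $Z$ is the variety of functions with ordered poles modulo $\mathrm{PGL}_2$, and $\Gamma$ permutes the poles of equal order.
\item[ii)] If $k=2$, then $Z$ consists of the Laurent polynomials $ax^{n_1}+\dots+ax^{-n_2}$ with $a\ne0$. The group $\Gamma$ consists of the rotations $x\mapsto\zeta x$ with $\zeta^{n_1+n_2}=1$, together with the involutions $x\mapsto\zeta/x$ if $n_1=n_2$.
\item[iii)] If $\kappa=(n)$, then $Z$ consists of the monic polynomials of degree $n$, and $\Gamma$ of the rotations with $\zeta^n=1$. The translations account for a factor $q^{-1}$.
\end{itemize}
In each case $\Gamma$ acts on the family of curves $C_f$ over $Z$. Take $q$ such that Frobenius commutes with $\Gamma$. Up to a power of $q$, the contribution of $\kappa$ to $\cC(q)$ is the average over $\gamma\in\Gamma$ of the sum of \eqref{euler} over the fixed points of $\gamma\Fr$ on $Z$. By Lemma \ref{brauer}, a $\gamma$ of order in $E$ contributes at $q=1$ the product of $M^2$ and the image of an element of $\cP_E$ of weight $2g-(2g+2)=-2$.

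Now suppose that the order of $\gamma$ is not in $E$. In case i) its contribution has a factor $W_{n,e}$ with $e\notin E$. In the other cases $\gamma$ is a non-trivial rotation of odd order. Expand the factors $1+(U_e-1)\pm t_e$ at the unramified points, and consider a monomial of degree $N'$ in the $t_e$ and $N-N'$ in the $U_e-1$, with all $e\in E$. It determines a conjugacy class $\sigma\in\mathfrak S_{N'}\times\mathfrak S_{N-N'}$ of order in $E$. Let $Y$ be the variety of $(f,x_1,\dots,x_N,y)$ with $f\in Z$, the $x_i$ distinct and not poles, and $y^2+y=\sum_{i\le N'}f(x_i)$. Let $\iota(y)=y+1$. The coefficient of our monomial at $q=1$ is
$$
\Tr(\gamma\sigma,Y)-\Tr(\gamma\sigma\iota,Y)
$$
divided by twice the order of the centralizer of $\sigma$. By \eqref{DL} we may replace $Y$ by $Y^\gamma$.

In case ii) this forces $N=0$. As $Z^\gamma$ is empty or the product of $\mathbb G_m$ and an affine space, the contribution is $0$. In case iii) $Z^\gamma$ is an affine space, and either $N=0$, or $N=1$ and $x_1=0$. The case $N'=1$ gives $0$, since $y^2+y=f(0)$ again defines an affine space. The other two cases give $W_n$ and $(U-1)W_n$. There are $n-1$ such rotations in a group of order $n$.
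\end{proof}

Let $\Xi^{(1)}$ be the part of \eqref{Xi} in which the order of $\sigma$ lies in $E$. Consider the derivations $\partial_0=\partial/\partial t$ and $\partial_n=-\partial/\partial W_n$ of $R$. They satisfy $\partial_mF_n=\delta_{mn}$ for $m,n\in I$, and they kill the image of $\psi_j$ for $j>1$.

\begin{proposition}\label{odd}
We have $\Xi\equiv\Xi^{(1)}$ and
$$
\Xi=\Xi^{(1)}+\sum_{d\ge3}\frac{\varphi(d)}{2d}\sum_{m,n\in I}F_{dm}F_{dn}\,\psi_d\bigl(\partial_m\partial_n\Xi^{(1)}\bigr).
$$
\end{proposition}

\begin{proof}
Write $\sigma=su$ as in \eqref{DL}, with $s$ of order $d\ge3$. At a point of $Y_\bn^s$ the permutation $s$ is induced by a rotation $x\mapsto\zeta x$ of order $d$. The differential is the pull-back under $x\mapsto x^d$ of the logarithmic differential whose poles are the images of its poles. So its orders at $0$ and $\infty$ are $dm-1$ and $dn-1$ with $m,n\in I$. In particular both points are marked, and $s$ has two fixed points and $r\ge1$ cycles of length $d$. These cycles cannot all consist of zeros, since a differential with at most two poles has no zeros. Hence $F_{\bn,\sigma}\equiv0$, which proves the first claim.

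Order the two fixed points of $s$. Then $Y^s_\bn$ is a disjoint union of $\varphi(d)$ pieces $Y^\zeta$. If $u$ exchanges the fixed points, it exchanges $Y^\zeta$ and $Y^{1/\zeta}$ and has trace $0$. Otherwise $u$ lies in the centralizer $H\rtimes\mathfrak S_r$ of $s$ on the remaining points, where $H=(\mathbb Z/d)^r$. A cycle of length $e$ of its image $u'\in\mathfrak S_r$ corresponds to a cycle of length $de$ of $\sigma$.

Raising to the $d$-th power makes $Y^\zeta$ a torsor under $H/\langle s\rangle$ over $Y_{\bn'}$, where $\bn'$ consists of $m$, $n$ and the labels of the $r$ cycles. So $\Tr(u',Y_{\bn'})$ is the average of $\Tr(h,Y^\zeta)$ over the $d^r$ elements $h$ above $u'$. By \eqref{DL} such a trace vanishes unless the odd part of $h$ lies in $\langle s\rangle$, which is central and acts trivially. Therefore
$$
\sum_{u\mapsto u',\ \mathrm{ord}(u)\in E}\Tr(u,Y^\zeta)=d^{r-1}\Tr(u',Y_{\bn'}).
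$$
There are $N!/(2d^rr!)$ choices for $s$. So the term indexed by $(\bn',u')$ occurs with the factor $\varphi(d)/(2d\,r!)$. In $\partial_m\partial_n\Xi^{(1)}$ it occurs with the factor $1/r!$.
\end{proof}

We come to the uniqueness statement. Introduce variables $w_{n,e}$ of degree $e(n+1)$ and substitute
\begin{equation}\label{subst}
W_{n,e}=w_{n,e}+w_{n+2,e}+w_{n+4,e}+\cdots,\qquad U_e=1+W_{1,e}.
\end{equation}
We say that an element of $R$ has \emph{excess} at least $c$ if, after this substitution, the degree in the $t_e$ of every monomial exceeds its degree in the $w_{n,e}$ by at least $c$. Since $F_{n,e}$ becomes $1+\sum_{m<n}w_{m,e}$, it has excess at least $e(1-n)$; the same bound holds for $n=0$. It follows that $\Xi^{(1)}$ has excess at least $2$.

\begin{lemma}\label{unique}
The map $\eps$ is injective on the elements of $\cP_E$ of any given weight. If $\delta\in\cP_E$ has weight $-2$ and $M^2\eps(\delta)$ has excess at least $0$, then $\delta=0$.
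\end{lemma}

\begin{proof}
The ring $\QQ[X_e:e\in E]$ is the polynomial ring on $X_1$ and the elements
$$
\xi_e=\psi_e(X_1-X_2)=[T^e-1]-X_{2e}\qquad(e\in E)
$$
of weight $e$. Put all $U_e=1$. Then $\eps(X_1)=1+\cdots$ and $\eps(\xi_e)=-2t_e(1+\cdots)$, where the dots stand for terms of positive degree. So the image of a non-zero polynomial of weight $N$ has a non-zero term of degree at most $N$ in the $t_e$. This proves the first claim.

Suppose $\delta\ne0$, and take a monomial in the $W_{n,e}$ of least degree, say $N+2$, that occurs in $\delta$. Its coefficient has weight $N$. After \eqref{subst}, the corresponding monomial in the $w_{n,e}$ occurs in $M^2\eps(\delta)$ multiplied by a monomial of degree at most $N$ in the $t_e$. This contradicts the assumption on the excess.
\end{proof}

\section{The generating series}\label{series}

Let $z$ and $\nu_e$ $(e\in E)$ be indeterminates of weights $1$ and $2e$. Put
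$$
z_1=z,\qquad z_{2e}=z_e^2-2\nu_e,\qquad\Pi(z)=\lim_{e\to\infty}z_e^{1/e}=z-\nu_1z^{-1}+\cdots .
$$
Then $\Pi$ is an odd Laurent series in $z^{-1}$. Let $p_n(z)$ be the polynomial part of $\Pi^n/n$, and define $c_n$ and $G_{mn}$ by
$$
c_n=p_n'(0),\qquad p_n(z)=\frac{\Pi^n}n+\sum_mG_{mn}\Pi^{-m}.
$$
Up to normalization, the $p_n$ are the Faber polynomials of $\Pi$ and the $G_{mn}$ are its Grunsky coefficients. The weights of $p_n$, $c_n$ and $G_{mn}$ are $n$, $n-1$ and $m+n$. For example,
\begin{gather*}
p_1=z,\qquad p_3=\tfrac13z^3-\nu_1z,\qquad p_5=\tfrac15z^5-\nu_1z^3+\tfrac12(3\nu_1^2-\nu_2)z,\\
p_7=\tfrac17z^7-\nu_1z^5+\tfrac12(5\nu_1^2-\nu_2)z^3-\tfrac12(5\nu_1^3-3\nu_1\nu_2)z,\\
G_{11}=\nu_1,\quad G_{13}=\tfrac12(\nu_2-\nu_1^2),\quad G_{15}=\tfrac12(\nu_1^3-\nu_1\nu_2),\quad G_{33}=\tfrac13\nu_1^3 .
\end{gather*}

\begin{lemma}\label{faber}
We have $G_{mn}=G_{nm}$ and
\begin{gather}
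\sum_np_n(y)\Pi^{-n}=\frac12\log\frac{z+y}{z-y},\qquad\sum_nc_n\Pi^{-n}=\frac1z,\label{f1}\\
\sum_{m,n}G_{mn}\Pi^{-m-n}=\frac12\lim_{e\to\infty}\log\frac{z_1^2z_2z_4\cdots z_{e/2}}{z_e},\label{f2}\\
p_n'(y)+y\frac{\partial p_n(y)}{\partial\nu_1}=c_n,\qquad\frac{\partial G_{mn}}{\partial\nu_1}=c_mc_n.\label{f3}
\end{gather}
\end{lemma}

\begin{proof}
For any $j\geq 1$, integration by parts shows that the coefficient of $\Pi^{-j}$ in $\log(\Pi/(z-y))$ is the coefficient of $z^{-1}$ in $\Pi^j/(j(z-y))$. This is the polynomial part of $\Pi^j/j$ evaluated at $y$. Taking odd parts in $y$ gives the first formula of \eqref{f1}, and differentiating at $y=0$ gives the second. It follows that
\begin{equation}\label{grunsky}
\sum_{m,n}G_{mn}\Pi(y)^{-m}\Pi(z)^{-n}=\frac12\log\frac{(z+y)(\Pi(z)-\Pi(y))}{(z-y)(\Pi(z)+\Pi(y))}.
\end{equation}
This is a symmetric power series in $1/y$ and $1/z$. For $y=z$ it equals $\frac12\log(z\Pi'/\Pi)$, which gives \eqref{f2} because $z_e'=e\,z_1z_2\cdots z_{e/2}$. Finally, $\Pi$ depends on $z$ and $\nu_1$ only through $z^2-2\nu_1$, so $\partial z/\partial\nu_1=1/z$ at fixed $\Pi$. Differentiating \eqref{f1} and \eqref{grunsky} accordingly gives \eqref{f3}.
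\end{proof}

We now give these indeterminates values in $\cP$. For $\rho\in\cP$ with $\rho=1$ modulo the $W_{n,e}$, put $\rho^*=\psi_2(\rho)/\rho$ and define $z$, $\eta$, $\nu_e$ and $S$ by
\begin{equation}\label{defs}
z+\eta=X_1\rho,\quad z-\eta=X_2\rho^*,\quad\nu_e=\tfrac12\psi_e(z^2-\psi_2z),\quad S=\sum_nc_nW_n .
\end{equation}
Note that $\psi_2(z+\eta)=z^2-\eta^2$. Hence
\begin{equation}\label{nu}
\nu_1=\tfrac12(\eta^2+\psi_2\eta)=\tfrac18\bigl(X_1^2\rho^2+X_2^2\rho^{*2}-2X_4\psi_2\rho^*\bigr).
\end{equation}
There is a unique $\rho$ such that
\begin{equation}\label{string}
\rho-\rho^*=2z\eta S,
\end{equation}
and it has weight $0$. Indeed, in each positive degree in the $W_{n,e}$ the equation expresses twice the corresponding part of $\rho$ through the parts of lower degree. With this $\rho$ we put
\begin{gather*}
l_+=\log\bigl((1-X_1zS)(1-X_1\eta S)\bigr),\qquad l_-=\log\bigl((1-X_2zS)(1+X_2\eta S)\bigr),\\
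l_0=\log\bigl((1-X_1\eta S)/(1-X_1zS)\bigr).
\end{gather*}
Our generating series is $\mu=\sum_d\frac{\varphi(d)}d\mu^{(d)}$, where
\begin{equation}\label{mu}
\begin{split}
\mu^{(d)}={}&\frac18\sum_{e\in E}\frac{\varphi(e)}e\left(\frac{\psi_{de}l_+}{X_1^2}+\frac{\psi_{de}l_\pm}{X_2^2}+\frac{2\psi_{de}l_0}{X_1X_2}\right)-\frac12\sum_{m,n}W_{dm}W_{dn}\psi_dG_{mn}\\
&+\frac12\sum_nW_{dn}\left(\frac{\psi_d\bigl(p_n(z)+p_n(\eta)\bigr)}{X_1}+\frac{\psi_d\bigl(p_n(z)-p_n(\eta)\bigr)}{X_2}\right).
\end{split}
\end{equation}
Here $l_\pm$ stands for $l_-$ if $e=1$ and for $l_+$ if $e>1$.

\begin{proposition}\label{poly}
Each $\mu^{(d)}$ lies in $\cP$, has weight $-2$, and involves only even powers of $X_1$ and of $X_2$. Moreover $\mu^{(1)}\in\cP_E$.
\end{proposition}

\begin{proof}
By \eqref{defs}, the series $l_+$, $l_-$ and $l_0$ are divisible by $X_1^2$, $X_2^2$ and $X_1X_2$ respectively. Since $p_n$ is odd, $p_n(z)\pm p_n(\eta)$ is divisible by $z\pm\eta$. Now $X_1$ divides every $\psi_jX_1$, while $X_2$ divides $\psi_jX_2$ for odd $j$ and $\psi_jX_1$ for even $j$. So all denominators cancel. The weight and the last claim are clear.

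The automorphism $X_1\mapsto-X_1$ commutes with the $\psi_j$. It preserves the equation \eqref{string}, by \eqref{nu} and because $4z\eta=X_1^2\rho^2-X_2^2\rho^{*2}$. So it fixes $\rho$, $\nu_e$ and $S$, and it exchanges $z$ with $-\eta$. It therefore fixes \eqref{mu}. The parity in $X_2$ follows, since all variables other than $X_1,X_2$ have even weight.
\end{proof}

For the rest of this section we work in $R$, and $z,\eta,\nu_e,c_n,p_n,G_{mn}$ denote the images under $\eps$. Then $z$ has constant term $1$ and $\eta$ has none. So $\nu_e$ has order at least $2e$, and the identities of Lemma \ref{faber} may be evaluated in $R$, with $y=\eta$. We have $z_e=\psi_ez$, whence $\Pi=1$. For $h\in R$ with constant term $1$ put $\Lambda(h)=\sum_{e\in E}\frac{\varphi(e)}e\psi_e\log h$. We obtain
\begin{equation}\label{sums}
\begin{gathered}
\sum_nc_n=\frac1z,\qquad\sum_np_n(\eta)=\frac12\log\frac{z+\eta}{z-\eta},\\
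\sum_mG_{mn}=p_n(z)-\frac1n,\qquad\sum_{m,n}G_{mn}=\Lambda(z).
\end{gathered}
\end{equation}
Put $D=\sum_nc_nF_n=U/z-\sum_nc_nW_n$. Equation \eqref{string} becomes $A(z+\eta)-B(z-\eta)=2z\eta\sum c_nW_n$, that is,
\begin{equation}\label{tD}
t=-\eta D .
\end{equation}
Define a symmetric matrix $(\Omega_{mn})_{m,n\in I}$ and series $\Theta^{(d)}$ by
\begin{gather*}
\Omega_{00}=\Lambda(D),\qquad\Omega_{0n}=-p_n(\eta),\qquad\Omega_{mn}=-G_{mn}\qquad(m,n>0),\\
\Theta^{(d)}=\frac12\sum_{m,n\in I}F_{dm}F_{dn}\,\psi_d\Omega_{mn}.
\end{gather*}

\begin{proposition}\label{theta}
\begin{itemize}
\item[i)] $M^2\eps(\mu^{(d)})+L^{(d)}=\Theta^{(d)}+U\sum_nW_{dn}/n$.
\item[ii)] $\Theta^{(1)}$ has excess at least $2$.
\item[iii)] $\partial_m\partial_n(\Theta^{(1)}-\frac34t^2)=\Omega_{mn}$ for $m,n\in I$.
\end{itemize}
\end{proposition}

\begin{proof}
i) From \eqref{tD} we find
$$
\eps(l_+)=\log\frac{DU(z-\eta)^2}{zA^2},\quad\eps(l_-)=\log\frac{DU(z+\eta)^2}{zB^2},\quad\eps(l_0)=\log\frac U{zD}.
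$$
Since $z-\eta=\psi_2(z+\eta)/(z+\eta)$, the sum of $\psi_e\log(z-\eta)$ over $e\in E-\{1\}$ telescopes to $-\log(z^2-\eta^2)$. Hence $L^{(d)}$ and the first sum in \eqref{mu} together contribute
$$
\frac12t^2\psi_d\Lambda(D)-\frac12Ut\,\psi_d\log\frac{z+\eta}{z-\eta}-\frac12U^2\psi_d\Lambda(z)
$$
to the left-hand side. The other two sums contribute
$$
\sum_nW_{dn}\bigl(U\psi_dp_n(z)+t\,\psi_dp_n(\eta)\bigr)-\frac12\sum_{m,n}W_{dm}W_{dn}\psi_dG_{mn}.
$$
Inserting $F_{dn}=U-W_{dn}$ in the right-hand side and using \eqref{sums} gives the same total.

ii) After the substitution \eqref{subst} we have $F_1=1$. By \eqref{tD}, $\eta$ is then a fixed point of
$$
\eta\mapsto-t\Big/\Bigl(1+\sum_{n\ge3}c_nF_n\Bigr),
$$
where $c_n$ is expressed in terms of $\eta$ through \eqref{nu}. This map is a contraction on the series without constant term. If $\eta$ has excess at least $1$, then $c_n$ has excess at least $n-1$, so the image again has excess at least $1$. Iterating from $0$ shows that the fixed point has excess at least $1$. Therefore $\Omega_{mn}$ has excess at least $m+n$, while $F_mF_n$ has excess at least $2-m-n$.

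iii) Let $\partial$ be one of the derivations $\partial_j$. Then $\partial\nu_1=\eta\,\partial\eta$ and $\partial\nu_e=0$ for $e>1$. By \eqref{f3},
$$
\partial\Omega_{00}=\partial D/D,\qquad\partial\Omega_{0n}=-c_n\partial\eta,\qquad\partial\Omega_{mn}=-\eta c_mc_n\partial\eta\qquad(m,n>0).
$$
By \eqref{tD} the sum $\sum_{n\in I}F_n\partial\Omega_{mn}$ equals $\partial t$ for $m=0$ and vanishes for $m>0$. Hence $\partial_m\Theta^{(1)}=\sum_{n\in I}\Omega_{mn}F_n+\frac12\delta_{m0}t$. Differentiating again gives $\partial_n\partial_m\Theta^{(1)}=\Omega_{mn}+\frac32\delta_{m0}\delta_{n0}$.
\end{proof}

\section{The calculation of $e_c(\HH_g\otimes\Fb,\VVl)$}

The type of a monomial $\prod W_{n_i,e_i}$ is obtained by repeating each $n_i$ exactly $e_i$ times. Let $\mu_\kappa\in\QQ[X_1,X_2,\dots]$ be the sum of the coefficients in $\mu$ of the monomials of type $\kappa$, and let $\mu_g$ be the sum of the $\mu_\kappa$ over the types of genus $g$. In other words, $\mu_g$ is the part of weight $2g$ of the series obtained from $\mu$ by putting all $W_{n,e}=1$.

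By Proposition \ref{poly}, every monomial $[P]$ of $\mu_\kappa$ records the characteristic polynomial of an element $\sigma_P\in\Sp(2g,\CC)$ of finite order, which is unique up to conjugacy. We put $\langle[P],V_\lambda\rangle=\Tr(\sigma_P\mid V_\lambda)$ and extend this linearly.

\begin{theorem}\label{main}
For every $g\ge2$, every type $\kappa$ of genus $g$ and every partition $\lambda$ with at most $g$ parts,
$$
e_c(\HH_\kappa,\VVl)=\langle\mu_\kappa,V_\lambda\rangle,\qquad\text{and hence}\qquad e_c(\HH_g\otimes\Fb,\VVl)=\langle\mu_g,V_\lambda\rangle,
$$
where $\mu$ is given by \eqref{defs}, \eqref{string} and \eqref{mu}.
\end{theorem}

\begin{proof}
In Proposition \ref{poisson}, set the variables with $e\notin E$ equal to zero. By Propositions \ref{shape} and \ref{odd} we get
$$
M^2\eps(\mu')+L^{(1)}=\Xi^{(1)}+\frac34t^2+\frac14t_2+U\sum_n\frac{W_n}n .
$$
Subtracting Proposition \ref{theta} i) for $d=1$ gives
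$$
M^2\eps(\mu'-\mu^{(1)})=\Xi^{(1)}+\frac34t^2+\frac14t_2-\Theta^{(1)}.
$$
The right-hand side has excess at least $2$. So both sides vanish by Lemma \ref{unique}. Proposition \ref{theta} iii) now shows that $\partial_m\partial_n\Xi^{(1)}=\Omega_{mn}$, and Proposition \ref{odd} becomes
$$
\Xi+\frac34t^2+\frac14t_2=\sum_d\frac{\varphi(d)}d\,\Theta^{(d)}.
$$
Sum Proposition \ref{theta} i) over $d$ with the factors $\varphi(d)/d$, use $\sum_{d\mid n}\varphi(d)=n$, and compare with Proposition \ref{poisson}. The result is
$$
\cC=M^2\eps(\mu).
$$

Finally take variables $x_1,\dots,x_N$ and substitute $A_e=\prod_i(1-x_i^e)^{-1}$ and $B_e=\prod_i(1+x_i^e)^{-1}$. Then $M$ becomes $1$ and $\eps[P]$ becomes $\prod_i\det(1-x_i\sigma_P)$. The product of the $w_v(f)$ over the unramified points becomes the Euler product for $\prod_i\det(1-x_i\Fr\mid H^1(C_f))$. Compare the coefficients of $\prod x_i^{a_i}$ in the terms of type $\kappa$. By the trace formula on $\HH_\kappa$ we obtain the theorem with $\bigotimes_i\wedge^{a_i}\VV$ in place of $\VVl$. These tensor products span the representation ring of $\Sp(2g)$.
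\end{proof}

For explicit calculations it is convenient that
\begin{equation}\label{hess}
\partial^2\mu^{(1)}/\partial W_m\partial W_n=-G_{mn}\quad\text{in }\cP .
\end{equation}
This follows from Proposition \ref{theta} i) and iii) and the injectivity in Lemma \ref{unique}. For example, in genus $2$ one finds
\begin{align*}
\mu_2={}&-\tfrac1{240}(X_1^4+X_2^4)+\tfrac1{12}X_1^2X_2^2-\tfrac18X_4^2+\tfrac14X_8\\
&-\tfrac1{12}(X_3-X_6)^2+\tfrac25(X_5+X_{10}).
\end{align*}
This is the known answer over $\CC$. It provides a check, since for $\HH_2=\mathcal M_2$ the Euler characteristic does not depend on the field \cite[\S3]{BeG}.

\section{Some remarks on the dependence on the characteristic}\label{rem}

Over $\CC$ one has $e_c(\HH_g\otimes\CC,\VVl)=\langle\mu^0_g,V_\lambda\rangle$ for a polynomial $\mu_g^0$ whose terms are listed in \cite[\S4]{Go}. The coefficient of $X_1^{2g}$ in $\mu^0_g$ is $-1/(8g(g+1)(2g+1))$. In genus $3$, the case of \cite{BiG},
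\begin{align*}
\mu_3^0={}&-\tfrac1{672}(X_1^6+X_2^6)-\tfrac1{32}(X_1^2+X_2^2)(X_1^2X_2^2+2X_4^2)+\tfrac1{12}X_4^3+\tfrac14X_4X_8\\
&-\tfrac1{12}(X_1^2X_3^2+X_2^2X_6^2)+\tfrac16X_4X_{12}+\tfrac37(X_7+X_{14}).
\end{align*}

Let $Q_8\subset\mathrm{SL}(2,\CC)$ be the quaternion group and $\chi_0$ one of its non-trivial linear characters. Let $\chi$ be the linear character of $Q_8\wr\mathfrak S_3\subset\Sp(6,\CC)$ that equals $\chi_0$ on each factor $Q_8$ and is trivial on $\mathfrak S_3$. Write $V_\lambda^\chi$ for its eigenspace in $V_\lambda$.

\begin{corollary}\label{three}
For every $\lambda$ we have
$$
e_c(\HH_3\otimes\Fb,\VVl)=e_c(\HH_3\otimes\CC,\VVl)+\dim V_\lambda^\chi .
$$
\end{corollary}

\begin{proof}
Put $a=X_1^2+X_2^2$, $b=X_1^2-X_2^2$ and $\beta=(a-2X_4)/8$, and let a subscript $j$ on these letters denote $\psi_j$. Up to degree $4$ in the $W_{n,e}$, equation \eqref{string} gives
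\begin{gather*}
\nu_1=\beta+\tfrac1{16}b^2\bigl(W_1-\beta W_3+\tfrac34aW_1^2\bigr)+\tfrac1{32}(a+2X_4)b_2W_{1,2},\\
l_+=-X_1^2\bigl(W_1-\beta W_3+\tfrac12X_1^2W_1^2\bigr),\qquad l_0=X_1X_2\bigl(W_1-\beta W_3+\tfrac14aW_1^2\bigr),
\end{gather*}
and the coefficient of $W_{1,2}$ in $\rho$ and in $\rho^*$ is $b_2/8$. The monomials of degree $8$ with at least two factors $W_n$ are now given by \eqref{hess} and the term $d=3$ of \eqref{mu}. The others are read off directly from \eqref{mu}. Table 1 lists the non-zero coefficients. Adding them gives
$$
\mu_3=\mu_3^0+\tfrac16\beta^3+\tfrac12\beta\beta_2+\tfrac13\beta_3 .
$$
Now $\beta$ is the average of $\chi_0(\sigma)[P_\sigma]$ over $\sigma\in Q_8$, where $P_\sigma$ is the characteristic polynomial. In the wreath product, a cycle of length $j$ with cycle product $\sigma$ contributes the factor $P_\sigma(T^j)$ to the characteristic polynomial and $\chi_0(\sigma)$ to $\chi$. So $\mu_3-\mu_3^0$ is the average of $\chi(\sigma)[P_\sigma]$ over $Q_8\wr\mathfrak S_3$.
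\end{proof}

$$
\begin{array}{|c|c|l|}\hline
\kappa&\text{monomial}&\text{coefficient in }\mu\\ \hline
(1,1,1,1)&W_1^4&-ab^2/256\\
&W_1^2W_{1,2}&-(a+2X_4)b_2/64\\
&W_{1,2}^2&(a_2X_4-aX_1^2X_2^2)/32\\
&W_{1,4}&(2X_4X_8-aX_4^2)/16\\ \hline
(3,1,1)&W_1^2W_3&\beta b^2/32\\
&W_3W_{1,2}&\beta b_2/8\\ \hline
(3,3)&W_3^2&-\beta^3/6-\beta_3/3\\
&W_{3,2}&\beta\beta_2/2\\ \hline
(5,1)&W_1W_5&(\beta\beta_2-\beta^3)/2\\ \hline
(7)&W_7&a(2a^2-b^2)/112-\beta(4a^2-b^2)/16+a(5\beta^2-\beta_2)/4\\
&&\quad-(5\beta^3-3\beta\beta_2)/2+3(X_7+X_{14})/7\\ \hline
\end{array}
$$
\centerline{\sc Table 1: \rm The Strata in Genus $3$}
\medskip

The correction vanishes for $|\lambda|\le5$, in accordance with \cite{Be}. Table 2 shows the weights $6$ and $8$; the values over $\CC$ are taken from \cite{BiG}.
$$
\begin{array}{|c|r|r||c|r|r|}\hline
\lambda&\CC&\Fb&\lambda&\CC&\Fb\\ \hline
(6,0,0)&-5&-4&(6,2,0)&-13&-10\\
(5,1,0)&-2&-2&(6,1,1)&-2&-2\\
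(4,2,0)&-5&-4&(5,3,0)&-10&-8\\
(4,1,1)&0&0&(5,2,1)&-10&-8\\
(3,3,0)&0&0&(4,4,0)&-5&-4\\
(3,2,1)&0&0&(4,3,1)&-4&-3\\
(2,2,2)&-3&-2&(4,2,2)&-7&-5\\
(8,0,0)&-7&-6&(3,3,2)&-2&-2\\
(7,1,0)&-8&-7&&&\\ \hline
\end{array}
$$
\centerline{\sc Table 2: \rm The Euler Characteristic on $\HH_3$ in Characteristics $0$ and $2$}
\medskip

The monomial $X_1^4X_4$ occurs in $\mu_3$ with coefficient $-1/512$. No automorphism of a smooth curve of genus $3$ has this characteristic polynomial, since its order would be at least $4$ and its quotient would have genus $2$. So in characteristic two the Euler characteristic is not a fixed linear combination of the numbers $\dim V_\lambda^G$ with $G$ an automorphism group.

Our last result concerns arbitrary genus. Write $(x)_j=x(x+1)\cdots(x+j-1)$ and
$$
r_g=\frac{2g+1}{4^g\,(g-1)!}\sum_{k=1}^{g+1}(-1)^{g+1-k}\binom{g+1}k\frac{2^k\,(k/2)_{g-1}}{g+1-k/2}.
$$
Thus $r_2=1$, $r_3=25/32$ and $r_4=649/1024$.

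\begin{corollary}
As $\lambda\to\infty$ through partitions of even weight,
$$
\frac{e_c(\HH_g\otimes\Fb,\VVl)}{e_c(\HH_g\otimes\CC,\VVl)}\longrightarrow r_g .
$$
For $g\ge3$ the number $r_g$ is not an integer. Hence the two Euler characteristics agree for only finitely many $\lambda$ of even weight.
\end{corollary}

\begin{proof}
For a non-central element $\sigma$ of a compact simple Lie group, the ratio $\Tr(\sigma\mid V_\lambda)/\dim V_\lambda$ tends to $0$ as $\lambda\to\infty$ \cite{Ra}. The hyperelliptic involution makes the Euler characteristic vanish in odd weight, so $X_1^{2g}$ and $X_2^{2g}$ have the same coefficient, in $\mu_g$ as in $\mu_g^0$. The limit is therefore the ratio of the coefficients of $X_1^{2g}$ in $\mu_g$ and $\mu_g^0$.

Put $X_1=2$ and $X_j=0$ for $j>1$. This extracts $4^g$ times the required coefficient. By the divisibilities in the proof of Proposition \ref{poly}, the terms of \eqref{mu} with $d>1$ or $e>1$ leave only a multiple of $W_{1,2}$, which belongs to genus $1$. In the remaining terms
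$$
\rho^*=1/\rho,\qquad z=\eta=\rho,\qquad2\nu_1=\rho^2,\qquad\nu_e=0\quad(e>1).
$$
Write $\rho=\exp x$ and $v_n=b_nW_n$, where now $b_n=\binom{-1/2}{(n-1)/2}$. By Lemma \ref{faber} we have $c_n=b_n\rho^{n-1}$ and $G_{mn}=b_mb_n\rho^{m+n}/(m+n)$. So \eqref{string} and \eqref{hess} read
$$
\sinh x=\sum_nv_n\rho^{n+1},\qquad\frac{\partial^2\mu}{\partial v_m\partial v_n}=-\frac{\rho^{m+n}}{m+n}.
$$
For a type of genus $g$ with $k\ge3$, Lagrange inversion gives
$$
\frac{\partial^k\mu}{\partial v_{n_1}\cdots\partial v_{n_k}}\bigg|_{v=0}=-(k-3)!\,\Res_{x=0}\frac{\exp(2gx)\,dx}{\sinh^{k-2}x}=-2^{k-3}\frac{\Gamma(g+k/2-1)}{\Gamma(g-k/2+2)}.
$$
The last expression is clearly correct for $k=2$. It also holds for $k=1$. Indeed, the coefficient of $W_n$ is $\frac12(p_n(1)+p_n'(1))$ with $\nu_1=\frac12$. By \eqref{f1} this is the coefficient of $h^n$ in $\int_0^h\sqrt{1+y^2}\,dy$, namely $-b_n/(4g^2-1)$ for $n=2g+1$. The sum of $\prod b_{n_i}$ over the ordered types of genus $g$ with $k$ poles is $\binom{-k/2}{g+1-k}$. Dividing by $k!$ and summing over $k$ gives the limit $r_g$.

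Let $\mathrm{val}$ be the $2$-adic valuation and $c=\mathrm{val}(g+1)$, and consider the terms of the sum defining $r_g$. For odd $k$ the valuation is at least $c+k-g+2$, with equality for $k=1$. The term $k=2$ is $\pm2(g+1)(g-1)!$. For even $k\ge4$ the denominator $g+1-k/2$ is a factor of $(k/2)_{g-1}$, so the valuation is at least $c-\mathrm{val}(k)+k$. Thus all even terms have valuation greater than $c$, and for $g\ge3$ the term $k=1$ alone has the least valuation. Therefore
$$
\mathrm{val}(r_g)=\mathrm{val}(g+1)+3-3g-\mathrm{val}\bigl((g-1)!\bigr)<0 .\qedhere
$$
\end{proof}

\begin{thebibliography}{99}
\bibitem{Be} J.~Bergstr\"om, Equivariant counts of points of the moduli spaces of pointed hyperelliptic curves, Doc.\ Math.\ 14 (2009), 259--296.
\bibitem{BeG} J.~Bergstr\"om, G.~van der Geer, The Euler characteristic of local systems on the moduli of curves and abelian varieties of genus three, J.~Topol.\ 1 (2008), 651--662.
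\bibitem{BiG} G.~Bini, G.~van der Geer, The Euler characteristic of local systems on the moduli of genus 3 hyperelliptic curves, Math.\ Ann.\ 332 (2005), 367--379.
\bibitem{DL} P.~Deligne, G.~Lusztig, Representations of reductive groups over finite fields, Ann.\ of Math.\ 103 (1976), 103--161.
\bibitem{Ge} E.~Getzler, Euler characteristics of local systems on $\mathcal M_2$, Compositio Math.\ 132 (2002), 121--135.
\bibitem{Go} E.~Gorsky, On the $S_n$-equivariant Euler characteristic of moduli spaces of hyperelliptic curves, Math.\ Res.\ Lett.\ 16 (2009), 591--603.
\bibitem{Il} L.~Illusie, Th\'eorie de Brauer et caract\'eristique d'Euler--Poincar\'e (d'apr\`es P.~Deligne), Ast\'erisque 82--83 (1981), 161--172.
\bibitem{PZ} R.~Pries, H.~J.~Zhu, The $p$-rank stratification of Artin--Schreier curves, Ann.\ Inst.\ Fourier 62 (2012), 707--726.
\bibitem{Ra} D.~L.~Ragozin, Central measures on compact simple Lie groups, J.~Funct.\ Anal.\ 10 (1972), 212--229.
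\bibitem{SV} R.~Schoof, M.~van der Vlugt, Hecke operators and the weight distributions of certain codes, J.~Combin.\ Theory Ser.~A 57 (1991), 163--186.
\bibitem{Se} J.-P.~Serre, Local Fields, Graduate Texts in Math.\ 67, Springer, 1979.
\bibitem{Te} L.-P.~Teo, Analytic functions and integrable hierarchies: characterization of tau functions, Lett.\ Math.\ Phys.\ 64 (2003), 75--92.
\end{thebibliography}

\end{document}
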